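# Instability and driving threshold of the soliton complex in the regularized dispersive sine-Gordon equation

Claude

*Autonomous unpublished manuscript*

The nonstationary dynamics near the exact $4\pi$ soliton complex of the regularized sine-Gordon (SG) equation is studied rigorously for the dispersive parameter $0<\beta\le2$. The complex is proved to be orbitally unstable: every solution with less energy leaves a fixed neighborhood of it, and the lifetime is estimated. Every solution that remains in this neighborhood converges locally to the complex. In a weakly dissipative medium the threshold force needed to sustain the complex is found. Above the threshold the velocity obeys a square-root law with an explicit coefficient. No spectral assumptions or numerical input are used.

## 1. Introduction

A single kink moving through a dispersive medium usually radiates, while a bound group of kinks may not. Peyrard and Kruskal observed this in the discrete SG model [1], and Bogdan and Kosevich found an exact $4\pi$-soliton in its continuum approximation [2]. The same profile occurs in the regularized equation [3]

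$$u_{tt}+\lambda u_t-u_{xx}-\beta u_{xxtt}+\sin u=f_0 \tag{1}$$

when the damping $\lambda$ and the force $f_0$ vanish:

$$u=8\arctan\exp\frac{x-V_0t}{l_0},\qquad V_0=\sqrt{1+\frac\beta3}-\sqrt{\frac\beta3},\qquad l_0=(3\beta V_0^2)^{1/4}. \tag{2}$$

Bogdan, Kosevich and Maugin [3] described the expected behavior of such a complex: a faster pair of kinks radiates until it reaches $V_0$, and a slower pair decays. Champneys and Kivshar [4] continued multikinks numerically to nonzero damping and force. Bogdan and Charkina [5] studied Eq. (1) by collective coordinates and simulations. They concluded that the complex is stable at high velocities, and observed driven complexes whose velocity depends on the force in a step-like manner.

The complex is an embedded soliton. Yang, Malomed and Kaup [6] predicted that such solitons are unstable to perturbations that lower their energy. For other equations, the law $\dot V\propto-(V-V_0)^2$ was derived by asymptotic expansions in [7,8]. That theory assumes linear stability, the absence of nonzero embedded eigenvalues, and a simple zero of the radiation amplitude. To our knowledge, none of these dynamical statements has been proved for Eq. (1).

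Here we prove the second and third of these assumptions for the complex (2), and give a nonlinear argument that does not need the first. This replaces the variational stability estimate of [5] by three theorems:

- The complex is unstable. A solution can remain near it only if its energy is at least that of the complex, and it then converges locally to the complex (Theorem 1).
- With weak damping, a solution can remain near the complex only if $-f_0\ge 8\lambda V_0/(\pi l_0)-O(\lambda^2)$ (Theorem 2).
- This threshold is sharp. Above it there are exactly two nearby travelling complexes, whose velocities are found explicitly (Theorem 3).

We use exponential weights as in Pego and Weinstein [9], and localized energy estimates in the manner of Martel and Merle [10] and of Kowalczyk, Martel and Muñoz [11]. For stable solitons of the generalized BBM equation, Cuccagna, Del Santo and Maeda [12] combined virial estimates with Kato smoothing, and excluded embedded eigenvalues by means of a third-order Fuchsian equation. Our argument for a fourth-order equation in Section 3 is related in spirit.

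Section 2 introduces the equations for a perturbed complex. Section 3 deals with its internal modes, and Section 4 with its radiation. Section 5 treats decay and formation of the complex. Section 6 addresses dissipation and the driving force. Section 7 summarizes the results and their limits.

## 2. The regularized dispersive SG equation near the complex

We measure $x$ in units of $l_0$ and $t$ in units of $l_0/V_0$, and put

$$\gamma=\frac{3V_0^2}{l_0^2},\qquad \kappa=\frac3{l_0^2}=\gamma+2,\qquad \eta=\frac{3\lambda V_0}{l_0}\ge0,\qquad f=-f_0 .$$

Then $\gamma\kappa=3/\beta$, and Eq. (1) becomes

$$Mu_{tt}+\eta u_t-\kappa u_{xx}+3\sin u=-3f,\qquad M=\gamma-\partial_x^2. \tag{3}$$

The complex is $U(x-t)$, where $U(y)=8\arctan e^y$. With $s=\operatorname{sech}y$,

$$U'=4s,\qquad \cos U=1-8s^2+8s^4,\qquad U''''+2U''=3\sin U. \tag{4}$$

For $\eta=f=0$ the energy

$$E=\int\Big[\tfrac12(\gamma u_t^2+u_{xt}^2+\kappa u_x^2)+3(1-\cos u)\Big]dx$$

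is conserved. Its value for the complex is denoted by $E_0$.

Unless stated otherwise, $0<\beta\le2$, so that $\gamma>1/2$. The letter $C$ denotes positive constants depending only on $\beta$. The kernel of $M^{-1}$ is $e^{-\sqrt\gamma|y|}/(2\sqrt\gamma)$. Hence every weight $\zeta>0$ with $|\zeta'|\le\zeta/4$ satisfies

$$\|\zeta M^{-1}h\|_2+\|\zeta\,\partial M^{-1}h\|_2\le C\|\zeta h\|_2. \tag{5}$$

Linear waves have the frequency $\Omega(k)=[(3+\kappa k^2)/(\gamma+k^2)]^{1/2}$. The Cauchy–Schwarz inequality gives

$$(\gamma+k^2)^3(\kappa+3/k^2)\ge(\gamma^3+3\gamma^2k^2)(\kappa+3/k^2)\ge\gamma^2(\sqrt{\gamma\kappa}+3)^2 .$$

Since $\sqrt{\gamma\kappa}+3>\kappa$ and $|\gamma\kappa-3|/(\gamma\kappa)=|1-\beta|\le1$, it follows that

$$v_*=\sup_k|\Omega'(k)|=\sup_k\frac{|\gamma\kappa-3|\,|k|}{(\gamma+k^2)^{3/2}(3+\kappa k^2)^{1/2}}<1. \tag{6}$$

Thus the complex outruns all linear waves.

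For a pair $\mathbf w=(w,z)\in\mathcal H=H^1\times H^1$ we set

$$e_0(\mathbf w)=\tfrac12(\gamma|z|^2+|z'|^2+\kappa|w'|^2+3|w|^2),\qquad \|\mathbf w\|^2=\int e_0 .$$

Let $\theta=-\arcsin f$ be the ground state, and let $\mathbf U=(U,-U')$. Solved for $u_{tt}$, Eq. (3) is a globally Lipschitz differential equation for $(u,u_t)\in(\theta,0)+\mathbf U+\mathcal H$. Its solutions in this class are therefore global. Their distance from the complex is

$$d(t)=\inf_X\|(u-\theta,u_t)-\mathbf U(\cdot-X)\| .$$

Suppose that $d(t)\le\delta$ on a time interval and that $\nu=\eta+|f|\le\delta$, with $\delta$ small. Fix a real $Z\in C_c^\infty(-1,1)$ with $\int ZU'=1$. The implicit function theorem gives a $C^1$ function $X(t)$ such that

$$(u-\theta,u_t)=\mathbf U(y)+\mathbf w(t,y),\qquad y=x-X(t),\qquad \int wZ=0, \tag{7}$$

and $d\le\|\mathbf w\|\le Cd$. We use the total and local sizes of the perturbation,

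$$N(t)=\|\mathbf w\|,\qquad \ell(t)^2=\int\operatorname{sech}(y/2)\,e_0(\mathbf w)\,dy .$$

Let $D=\partial_t-\dot X\partial_y$ and $G(w)=3[\cos\theta-\cos(\theta+w)-w\sin\theta]$. Equation (3) takes the form

$$Dw=z+h_1,\qquad MDz=\kappa w''-G'(w)-\eta z+h_2, \tag{8}$$

where

$$h_1=(\dot X-1)U',$$
$$h_2=\eta U'-(\dot X-1)MU''-3[\sin(\theta+U+w)-\sin(\theta+w)-\sin U].$$

Differentiating the condition in (7) gives $(\dot X-1)(1-\int wZ')=\int(wZ'-zZ)$. Therefore

$$|\dot X-1|\le C\ell,\qquad |h_1|+|h_1'|+|h_2|\le Cs\,(|w|+\ell+\nu). \tag{9}$$

It follows that $\|D\mathbf w\|\le C(N+\nu)$. In particular, $N+\nu$ changes by a bounded factor over a unit time, and $\ell^2$ is a Lipschitz function of $t$.

## 3. Internal modes of the moving complex

In the moving frame, small oscillations about the complex are governed by

$$\mathcal L=\partial_y+\mathcal A,\qquad \mathcal A(w,z)=\big(z,\;-\kappa w+M^{-1}[(\gamma\kappa-3\cos U)w]\big).$$

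The translational mode satisfies $\mathcal L\mathbf U'=0$. We first show that there are no other localized oscillations.

**Lemma 1.** *If $\omega$ is real, $0\ne\mathbf w\in\mathcal H$ and $\mathcal L\mathbf w=i\omega\mathbf w$, then $\omega=0$ and $\mathbf w$ is a multiple of $\mathbf U'$.*

*Proof.* Eliminating $z=(i\omega-\partial)w$, we obtain

$$P(\partial)w=24(s^4-s^2)w,\qquad P(\mu)=(\mu^2-\gamma)(\mu-i\omega)^2+\kappa\mu^2-3. \tag{10}$$

We have $P(ik)=(\gamma+k^2)[(k-\omega)^2-\Omega^2(k)]$. By (6), both functions $k\pm\Omega(k)$ map $\mathbb R$ onto itself with positive derivative. So $P$ has exactly two imaginary roots, and they are simple. Since $P(-\bar\mu)=\overline{P(\mu)}$, the other two roots are $\mu_\pm=\pm p+iq$ with $p>0$.

Put $\xi=e^{2y}$, so that $s^2=4\xi/(1+\xi)^2$. In this variable Eq. (10) has only the regular singular points $0,-1,\infty$. As $w$ decays at both ends, it is a Frobenius solution at both $0$ and $\infty$:

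$$w=e^{\mu_+y}H_1(\xi)\quad(y<0),\qquad w=e^{\mu_-y}H_2(1/\xi)\quad(y>0),$$

with $H_1,H_2$ holomorphic in the unit disc.

The function $H=e^{-iqy}(2\cosh y)^pw$ is holomorphic in the strip $|\operatorname{Im}y|<\pi/2$, that is, in the $\xi$-plane cut along the negative axis. It equals $(1+\xi)^pH_1(\xi)$ for $|\xi|<1$, and $(1+1/\xi)^pH_2(1/\xi)$ for $|\xi|>1$. Hence it is single-valued and holomorphic on the Riemann sphere except at $\xi=-1$. There it has at most power growth, because the singular point is regular. So $H$ is a polynomial of some degree $n\ge0$ in $1/(1+\xi)$.

Consequently $w$ behaves as $(y-i\pi/2)^{-m}$ near $y=i\pi/2$, with $m=p+n>0$. The most singular terms of (10) require

$$m(m+1)(m+2)(m+3)=24 .$$

Thus $m=1$, which forces $p=1$ and $n=0$. Up to a factor, $w=e^{iqy}s$.

Now $24(s^5-s^3)=(\partial^4+2\partial^2-3)s$. Taking the Fourier transform of (10) therefore gives the polynomial identity $P(\mu+iq)=\mu^4+2\mu^2-3$. Its cubic term gives $\omega=2q$. Its linear term then gives $2iq(\gamma+\kappa)=0$. Hence $q=\omega=0$. ∎

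Next we show that a change of velocity produces radiation already in the first order. Let $L=\partial^4+2\partial^2-3\cos U$, which does not depend on $\beta$.

**Lemma 2.** *The equation $LW_1=U''$ has a solution decaying at $+\infty$, unique up to a multiple of $s$. As $y\to-\infty$, $W_1=\frac12A\cos(\sqrt3\,y+\varphi)+o(1)$, where*

$$A=\frac{2\pi}{\sqrt3}\,g_1g_2>0,\qquad g_1=\left|\frac{\Gamma(\frac32+\frac{i\sqrt3}2)}{\Gamma(\frac34+\frac{i\sqrt{15}}4)}\right|^2,\qquad g_2=\frac{|\Gamma(1+i\sqrt3)|}{\prod_\pm\big|\Gamma\big(\frac34+i\frac{2\sqrt3\pm\sqrt{15}}4\big)\big|}. \tag{11}$$

*Proof.* The exponents of $L$ at infinity are $\pm1$ and $\pm i\sqrt3$, and $Ls=0$. This gives the uniqueness. Using $s'^2=s^2-s^4$ and $s''=s-2s^3$, one checks the factorization

$$sLw=(s\,\mathcal P\rho)',\qquad \rho=s(w/s)'=w'+w\tanh y,\qquad \mathcal P=\partial^2+3-4s^2 .$$

We may thus take $W_1=s\int_0^y\rho/s$, where $\rho$ is the solution of $\mathcal P\rho=2s$ that decays at $+\infty$.

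Since $\mathcal Ps^n=(n^2+3)s^n-(n^2+n+4)s^{n+2}$, for $y>0$ we have $\rho=\sum_{j\ge0}a_js^{2j+1}$ with

$$a_0=\tfrac12,\qquad \frac{a_{j+1}}{a_j}=\frac{(j+\frac34)^2+\frac{15}{16}}{(j+\frac32)^2+\frac34},\qquad a_j\sim\tfrac12g_1j^{-3/2}.$$

Now $\sum_{j\ge1} j^{-1/2}s^{2j}\sim\sqrt\pi/\tanh y$ as $y\to0^+$. Hence

$$\rho'(0)=-\lim_{y\to0^+}\tanh y\sum_j(2j+1)a_js^{2j+1}=-\sqrt\pi\,g_1 .$$

Let $\rho_o$ be the odd solution of $\mathcal P\rho_o=0$ with $\rho_o'(0)=1$. Then $\rho(y)-\rho(-y)=2\rho'(0)\rho_o(y)$.

The amplitude of $\rho_o$ at infinity is found from the homogeneous solution

$$\rho_J=s^{-i\sqrt3}\,{}_2F_1(\alpha_+,\alpha_-;1-i\sqrt3;s^2),\qquad \alpha_\pm=\tfrac14-\tfrac{i\sqrt3}2\pm\tfrac{i\sqrt{15}}4,\qquad y>0,$$

which follows from the same recurrence. At $+\infty$ it is a plane wave of unit amplitude. Gauss's summation formula gives $|\rho_J(0)|=\sqrt\pi\,g_2$. Equating the Wronskian of $\rho_J$ and $\rho_o$ at $0$ and at $+\infty$, we find that $\rho_o$ has the amplitude $\sqrt{\pi/3}\,g_2$.

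So $\rho$ oscillates at $-\infty$ with the amplitude $A$. There $\rho\simeq W_1'-W_1$, and $|i\sqrt3-1|=2$. ∎

We shall combine this lemma with the identity

$$MU''=(\gamma+1)U''-\tfrac14L(yU'), \tag{12}$$

which follows from $L(yU')=4U''''+4U''$.

The two lemmas give a bound that is uniform in frequency. Let $\mathcal H_b$ be the space with the norm $\|\mathbf w\|_b=\|\cosh(by)\,\mathbf w\|$, and let $\Pi\mathbf w=\mathbf w-(\int wZ)\,\mathbf U'$.

**Lemma 3.** *For each sufficiently small $b>0$ there is $C_b$ such that*

$$\|\mathbf w\|_b\le C_b\|(i\omega-\Pi\mathcal L)\mathbf w\|_b \tag{13}$$

*for all real $\omega$ and all $\mathbf w$ with $\mathbf w,\mathbf w'\in\mathcal H_b$ and $\int wZ=0$.*

*Proof.* Let $\mathcal L_0$ be $\mathcal L$ with $\cos U$ replaced by $1$. The symbol of $i\omega-\mathcal L_0$ has the determinant $(\Omega-\omega+k)(\Omega+\omega-k)$. The function $\Omega$ is analytic and bounded in a strip around the real axis. By (6), for small $b$ both factors have imaginary parts bounded away from zero on the lines $\operatorname{Im}k=\pm b$. Each factor is therefore at least a constant times $1+|\omega-k|$ there, and the inverse symbol is bounded uniformly in $k$ and $\omega$. Plancherel's theorem, applied to $e^{\pm by}\mathbf w$, gives (13) with $\mathcal L_0$ in place of $\Pi\mathcal L$.

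The difference $\Pi\mathcal L-\mathcal L_0$ is compact in $\mathcal H_b$. It consists of a term of rank one and the term $(0,3M^{-1}[(1-\cos U)w])$.

Suppose (13) fails along $\omega_n,\mathbf w_n$ with $\|\mathbf w_n\|_b=1$. A subsequence converges weakly to some $\mathbf w$. The bound for $\mathcal L_0$ and compactness show that $\mathbf w\ne0$. The $\omega_n$ are bounded, since otherwise division of the equation by $\omega_n$ would give $\mathbf w=0$. In the limit,

$$(\mathcal L-i\omega)\mathbf w=\mu\mathbf U',\qquad \int wZ=0,$$

for some real $\omega$ and complex $\mu$.

If $\omega\ne0$, Lemma 1 gives $\mathbf w+\mu\mathbf U'/(i\omega)=0$. If $\omega=0$, elimination of $z$ gives $Lw=-2\mu MU''$. By (12),

$$L(w-\tfrac12\mu yU')=-2\mu(\gamma+1)U'' .$$

The function in brackets decays at both ends, so Lemma 2 forces $\mu=0$, and Lemma 1 applies again.

In both cases $\mathbf w$ is a multiple of $\mathbf U'$. Then $\int wZ=0$ gives $\mathbf w=0$, a contradiction. ∎

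## 4. Emission of radiation by a perturbed complex

Any deformation of the complex must radiate, and only a limited amount of energy is available for this. The following estimate makes the statement precise.

**Proposition.** *There are $\delta,C>0$ such that, if $\nu\le\delta$ and $d(t)\le\delta$ on $[0,T]$, then*

$$\int_0^T\ell^2dt\le C\big[N(0)^2+N(T)^2\big]+C\int_0^T(\eta\|z\|_2^2+\nu^2)\,dt. \tag{14}$$

*Proof.* For bounded $T$ this follows from the last remark of Section 2, so let $T\ge4$. We choose the constants in the order $a$, $b$, $R$, $\delta$. Constants that depend on $R$ are written $C_R$.

*Step 1: the energy flux far from the complex.* Let

$$e=\tfrac12(\gamma z^2+z'^2+\kappa w'^2)+G(w)=(1+O(\delta))\,e_0 .$$

For a smooth bounded weight $\psi(y)$, Eqs. (8) and integration by parts give

$$\frac d{dt}\int\psi e=-\dot X\int\psi'e-\int\psi'z\,(\kappa w+Dz)'-\eta\int\psi z^2+\int\psi\,(zh_2+\kappa w'h_1'+G'h_1), \tag{15}$$

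$$\kappa w+Dz=M^{-1}\big[(\gamma\kappa-3)w+(3w-G'(w))-\eta z+h_2\big]. \tag{16}$$

Take $0<a\le1/4$, $R\ge1$ and

$$\psi=\tanh a(y-R)+\tanh a(y+R),\qquad \zeta=\sqrt{\psi'},\qquad B^2=\int\psi'e_0 .$$

Then $|\zeta'|\le a\zeta$ and $|\psi|+\psi'\le4e^{2a(|y|-R)}$.

By Plancherel's theorem and (6), every pair $\mathbf w\in\mathcal H$ satisfies

$$\Big|(\gamma\kappa-3)\int z\,\partial M^{-1}w\Big|\le v_*\|\mathbf w\|^2 .$$

The operator $\zeta\,\partial M^{-1}\zeta^{-1}-\partial M^{-1}$ has a kernel bounded by $\frac12e^{-\sqrt\gamma|y-y'|}(e^{a|y-y'|}-1)$, so its norm in $L^2$ is $O(a)$. Applying the last inequality to $\zeta\mathbf w$, we see that the first term of (16) contributes at most $(v_*+Ca)B^2$ to (15).

By (5), the other terms of (16) contribute at most $C\delta B^2+CB\|\zeta h_2\|_2$. By (9), both $\|\zeta h_2\|_2^2$ and the last integral in (15) are at most $Ce^{-2aR}(\ell^2+\nu^2)$.

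The first term of (15) equals $-(1+O(\delta))B^2$, and $v_*<1$. We therefore fix $a$ small and obtain, for small $\delta$,

$$\int_0^TB^2dt\le C\big[N(0)^2+N(T)^2\big]+Ce^{-2aR}\int_0^T\ell^2dt+C\int_0^T(\eta\|z\|_2^2+\nu^2)\,dt. \tag{17}$$

*Step 2: the flux controls the deformation.* Fix $b<a$ as in Lemma 3. We use $\tau=X(t)$ as the time variable and put $m=1/\dot X$. This choice avoids a loss of derivatives in the transport term. Equations (8) become

$$\mathbf w_\tau=\mathcal L\mathbf w+(1-m)\mathbf U'+\mathbf q,\qquad \mathbf q=(m-1)\mathcal A\mathbf w+m\,(0,M^{-1}r),$$

where

$$r=\eta(U'-z)-3[\sin(\theta+U+w)-\sin\theta-\sin U-w\cos U].$$

Thus $|r|\le C\delta(|w|+|z|)+C\nu s$.

Let $\chi$ be a smooth cutoff, equal to $1$ for $|y|\le R$ and to $0$ for $|y|\ge R+1$, with derivatives bounded independently of $R$. Then $\Pi\chi\mathbf w=\chi\mathbf w$, and

$$(\chi\mathbf w)_\tau=\Pi\mathcal L(\chi\mathbf w)+\Pi\mathbf F,\qquad \mathbf F=[\chi,\mathcal L]\mathbf w+(1-m)(\chi-1)\mathbf U'+\chi\mathbf q .$$

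The commutator is built from $[\chi,\partial]=-\chi'$ and $[\chi,M^{-1}]=-M^{-1}(\chi''+2\chi'\partial)M^{-1}$. On the support of $\chi'$ we have $\zeta\ge1/C$. Hence (5) and (9) give

$$\|\mathbf F\|_b\le Ce^{bR}B+Ce^{-R/2}\ell+C_R(\delta\ell+\nu).$$

Multiply $\chi\mathbf w$ by a cutoff in $\tau$ that vanishes at the ends of the interval and equals $1$ outside the two unit end intervals. Take the Fourier transform in $\tau$, and apply (13) and Plancherel's theorem. The end intervals contribute at most $C_R[N(0)^2+N(T)^2+\nu^2]$.

Moreover, $\ell^2\le C\|\chi\mathbf w\|_b^2+CB^2$, because $\operatorname{sech}(y/2)\le C\psi'$ for $|y|\ge R$. We obtain

$$\int_0^T\ell^2\le Ce^{2bR}\int_0^TB^2+(Ce^{-R}+C_R\delta^2)\int_0^T\ell^2+C_R\big[N(0)^2+N(T)^2+\nu^2T\big].$$

After substitution of (17), the coefficient of $\int\ell^2$ on the right is $Ce^{-2(a-b)R}+Ce^{-R}+C_R\delta^2$. It is less than $1/2$ if $R$ is large and then $\delta$ is small. This proves (14). ∎

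## 5. Decay and formation of the soliton complex

In this section $\eta=f=0$.

**Theorem 1.** *For every $0<\beta\le2$ there are $\delta,C>0$ with the following properties.*

*(a) If $d(t)\le\delta$ for all $t\ge0$, then $\int_0^\infty(\ell^2+|\dot X-1|^2)\,dt<\infty$, $\ell\to0$ and $\dot X\to1$. Moreover $E\ge E_0$, and if $E=E_0$ then $d(t)\to0$.*

*(b) If $E=E_0-\varepsilon$ with $\varepsilon>0$, then $d(t)>\delta$ at some time*

$$0\le t\le C\,\frac{\varepsilon+d(0)^2}{\varepsilon^2}.$$

*In particular, the complex is orbitally unstable.*

*(c) There is a solution of energy $E_0$ that is not a translate of the complex and satisfies $d(t)\to0$ as $t\to+\infty$.*

*Proof.* Substitution of (7) into the energy gives

$$E-E_0=\int e+Q(\mathbf w), \tag{18}$$

$$Q=\int\big[\kappa U'w'-\gamma U'z-U''z'+3(\cos U+\cos w-1-\cos(U+w))\big].$$

Here $\frac12N^2\le\int e\le N^2$. The trigonometric term is $O(s|w|)$. Hence $|Q|\le C\ell$, and $Q$ is weakly continuous on bounded subsets of $\mathcal H$.

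(a) By (14), $\ell^2$ is integrable on $[0,\infty)$. It is Lipschitz, so it tends to zero. The claims about $\dot X$ follow from (9). By (18), $\int e\to E-E_0$, which gives the remaining claims.

(b) As long as $d\le\delta$, Eq. (18) gives

$$\varepsilon+N^2\le C\ell. \tag{19}$$

Put $I(t)=\int_0^t(\varepsilon+N^2)^2dt$. By (14), $I(t)\le C_1[N(0)^2+N(t)^2]$. Since $\dot I\ge\varepsilon^2$,

$$I(t_0)\ge2C_1[N(0)^2+\varepsilon]\qquad\text{at}\qquad t_0=2C_1[N(0)^2+\varepsilon]/\varepsilon^2 .$$

For $t\ge t_0$ it follows that $N^2\ge I/(2C_1)$, and so $\dot I\ge I^2/(4C_1^2)$. Thus $I$ would become infinite within a further time $2C_1/\varepsilon$. The solution must leave the neighborhood before then.

The data

$$u=U,\qquad u_t=-(1-\sigma)U', \tag{20}$$

with small $\sigma>0$, have $d(0)=O(\sigma)$ and $\varepsilon=(\sigma-\sigma^2/2)\int U'MU'>0$. This proves the instability.

(c) Take the data (20) with $\sigma=1/n$, and let $T_n$ be the first time at which $d=\delta$. It is finite by (b), and $T_n\to\infty$ by continuous dependence. Shift time and space so that this moment becomes $t=0$ and $X(0)=0$.

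On bounded time intervals the shifted solutions are bounded and uniformly Lipschitz in $\mathcal H$, after subtraction of $\mathbf U$. A subsequence converges weakly for each $t$, and locally uniformly. Its limit $u^*$ solves (3). By weak lower semicontinuity, $d\le\delta$ for $t\le0$ and $E(u^*)\le E_0$.

At $t=0$, Eq. (18) gives $Q(\mathbf w_n)\le-\delta^2/2$. The weak limit $\mathbf w^*$ is therefore nonzero. It is small and satisfies $\int w^*Z=0$, so $u^*$ is not a translate of the complex.

The reflection $u(x,t)\mapsto4\pi-u(-x,-t)$ preserves the equation, the energy and the complex. Part (a), applied to the reflected $u^*$, gives $E=E_0$ and $d(t)\to0$. ∎

The data (20) describe the exact profile launched with a velocity slightly below $V_0$. However small $\sigma$ is, such a state leaves the fixed neighborhood within a time $C/\sigma$. This is the time scale of the formal law in [7,8]. By (19), $\ell\ge\delta^2/C$ at the exit time, so the complex itself is deformed by a finite amount. The solution in (c) is an analogue of the threshold solutions of Duyckaerts and Merle [13].

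## 6. Soliton complexes under a driving force in dissipative media

We first find a necessary condition for a solution, steady or not, to remain near the complex. Its leading term is the power balance of McLaughlin and Scott [14].

**Theorem 2.** *Let $0<\beta\le2$, $\eta>0$ and $\eta+|f|\le\delta$. If $d(t)\le\delta$ for all $t\ge0$, then*

$$\limsup_{T\to\infty}\frac1T\int_0^T(\ell^2+|\dot X-1|^2)\,dt\le C\Big(f-\frac{8\eta}{3\pi}+C\eta^2\Big). \tag{21}$$

*In particular, $f\ge8\eta/(3\pi)-C\eta^2$.*

*Proof.* The functional

$$\mathcal E=\int\Big[\tfrac12(\gamma u_t^2+u_{xt}^2+\kappa u_x^2)+3(\cos\theta-\cos u)+3fw\Big]dx$$

stays bounded, since its potential part equals $G(w)+O(s)$. By (3),

$$\dot{\mathcal E}=12\pi f\dot X-\eta\int u_t^2 .$$

Denote the average over $[0,T]$ by $\langle\cdot\rangle$, and omit terms that vanish as $T\to\infty$. Then $12\pi f\langle\dot X\rangle=\eta\langle\int u_t^2\rangle$. This gives $0\le f\le C\eta$.

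Put $S=\langle\|z\|_2^2\rangle$. By (14), $\langle\ell^2\rangle\le C\eta S+C\eta^2$. Since $\int U'^2=32$, we have $\int u_t^2\ge32+\|z\|_2^2-C\ell$. Together with (9), this yields

$$12\pi f\ge\eta\,(32+S-C\langle\ell\rangle)\ge\eta\,(32+\tfrac12S-C\eta).$$

The resulting bound on $\eta S$, inserted in the bound for $\langle\ell^2\rangle$, proves (21). ∎

We now construct the driven complexes. Here $c=V/V_0$ is the velocity in the units of Eq. (3).

**Theorem 3.** *Let $\beta>0$ be arbitrary. There is a $C^3$ function $F$, defined near $(c,\eta)=(1,0)$, with*

$$F(c,\eta)=\frac{8\eta}{3\pi}+K(c-1)^2+O(\eta^2+|\eta|\,|c-1|+|c-1|^3),\qquad K=\frac{2\pi}3(\gamma+1)^2g_1^2g_2^2, \tag{22}$$

*such that the following holds for $\eta>0$ and $(c,\eta,f)$ near $(1,0,0)$. Equation (3) has a travelling wave $W(x-ct)$ joining $\theta$ to $\theta+4\pi$ and close to $U$ in $C^3(\mathbb R)$ if and only if $f=F(c,\eta)$. The wave is unique up to translation.*

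*Consequently there is a threshold $f_c=8\eta/(3\pi)+O(\eta^2)$. There is no such wave for $f<f_c$ and one for $f=f_c$. For small $f>f_c$ there are exactly two, with velocities*

$$c_\pm=1\pm\sqrt{(f-f_c)/K}+O(f). \tag{23}$$

*These waves satisfy $d\to0$ when $\eta\to0$ and $f/\eta\to8/(3\pi)$.*

*Proof.* The profile obeys

$$c^2W''''+(\kappa-\gamma c^2)W''+\eta cW'=3\sin W+3f. \tag{24}$$

Along its solutions, the function

$$\mathcal G=c^2\big(W'W'''-\tfrac12W''^2\big)+\tfrac12(\kappa-\gamma c^2)W'^2+3\cos W-3fW$$

satisfies $\mathcal G'=-\eta cW'^2$.

At $(c,\eta,f)=(1,0,0)$ both equilibria have the exponents $\pm1,\pm i\sqrt3$. For small $\eta>0$ the imaginary pair moves into the right half-plane, since $\partial\mu/\partial\eta=1/8$. So the stable manifold of $\theta+4\pi$ is one-dimensional. Let $W$ be the strong stable orbit continuing $U$, normalized by $W(0)=2\pi$. It depends smoothly on all three parameters.

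At the equilibrium $\theta$ we use the local center-unstable manifold, with the following standard properties [15]:

- It is a hypersurface of class $C^3$ in the phase variables and parameters.
- It contains every orbit that stays near $\theta$ as $y\to-\infty$.
- Its orbits approach orbits of the two-dimensional center manifold exponentially as $y\to-\infty$, uniformly in the parameters.
- The derivatives of its orbits with respect to data and parameters grow more slowly than $e^{|y|/2}$.

Let $\Phi(c,\eta,f)$ be the signed height of the orbit $W$ above this hypersurface at a fixed large negative $y$.

On the oscillation $a\cos(\sqrt3\,y+\varphi)$ the quadratic part of $\mathcal G$ equals $-6a^2$. Hence $\mathcal G(\theta)-\mathcal G$ is positive definite on the center manifold. For $\eta\ge0$ it does not increase as $y$ decreases. If $\Phi=0$, the orbit therefore stays near $\theta$. For $\eta>0$ it tends to $\theta$, by LaSalle's principle. Thus for $\eta>0$ the required wave exists exactly when $\Phi=0$.

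The first variation $\Psi$ of $W$ at $(1,0,0)$ is bounded at $+\infty$ and solves

$$L\Psi=3\,df-U'\,d\eta+2MU''\,dc .$$

We have $d\Phi=0$ exactly when $\Psi$ contains no growing mode $e^{-y}$ at $-\infty$. By Green's formula, the coefficient of that mode is a nonzero multiple of

$$\int U'L\Psi=12\pi\,df-32\,d\eta .$$

The implicit function theorem gives $f=F(c,\eta)$, with $F_\eta=8/(3\pi)$ and $F_c=0$ at $(1,0)$.

To find $F_{cc}$, put $\eta=0$ and $f=F(c,0)$. Then $\mathcal G$ is constant along $W$, so

$$\mathcal G(W(y))-\mathcal G(\theta)=-12\pi F(c,0). \tag{25}$$

By (12), the derivative $\partial_cW$ at $c=1$ equals $2(\gamma+1)W_1-\frac12yU'$, up to a multiple of $s$. By Lemma 2, its amplitude at $-\infty$ is $(\gamma+1)A$.

Differentiate (25) twice in $c$ at $c=1$, and let $y\to-\infty$. All terms containing a factor $U=O(e^y)$ or its derivatives vanish, including the term with $\partial_c^2W$. Only the quadratic part of $\mathcal G$ on $\partial_cW$ survives:

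$$-12(\gamma+1)^2A^2=-12\pi F_{cc}.$$

With (11), this gives (22). Since $K>0$, the function $F(\cdot,\eta)$ is strictly convex near $c=1$. It attains its minimum $f_c$ at $c=1+O(\eta)$, and (23) follows.

Finally, let $\eta\to0$ and $f/\eta\to8/(3\pi)$. Then $W\to U$ in $C^3(\mathbb R)$. Integrating $\mathcal G'$ gives

$$\int W'^2=\frac{12\pi f}{\eta c}\to32=\int U'^2 .$$

Hence $W'\to U'$ in $L^2$. In the tails, the deviation $\phi$ of $W$ from the ground state solves a linear equation close to $\phi''''+2\phi''=3\phi$. The latter has no nonzero constant solution. As the solution space is finite-dimensional, $\|\phi\|_{H^2(J)}\le C\|\phi'\|_{L^2(J)}$ on every unit interval $J$ in the tails. Summing over these intervals gives $d\to0$. ∎

The last assertion shows that the threshold of Theorem 2 is attained, up to $O(\eta^2)$, by solutions satisfying its hypotheses. In the variables of Eq. (1), the threshold force is

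$$|f_0|=\frac{8\lambda V_0}{\pi l_0}+O(\lambda^2).$$

Equation (23) describes a step of the velocity-force characteristic. While $f/\eta$ ranges over any compact subset of $(8/3\pi,\infty)$, the velocity stays locked at $V_0+O(\sqrt\lambda)$.

## 7. Summary

The exact soliton complex of the regularized SG equation has been shown to be nonlinearly unstable for all $0<\beta\le2$. This range includes all the values considered in [5]. Every state with less energy leaves a fixed neighborhood of the complex in a controlled time. Every state that remains there converges locally to the complex, and nontrivial states of this kind exist. In a weakly dissipative medium, a sharp threshold force for sustaining the complex has been obtained, together with the explicit shape of the corresponding velocity step.

Some questions remain open. We have not excluded eigenvalues of $\mathcal L$ with positive real part. We therefore do not prove that an open set of states with $E>E_0$ is attracted to the complex, nor that either driven wave is stable. The theorems above hold whether or not such eigenvalues exist. The evolution after the exit from the neighborhood and the excited complexes are not treated.

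## References

1. M. Peyrard and M.D. Kruskal, Physica D **14**, 88 (1984).
2. M.M. Bogdan and A.M. Kosevich, in *Nonlinear Coherent Structures in Physics and Biology*, Plenum, New York (1994), p. 373.
3. M.M. Bogdan, A.M. Kosevich, and G.A. Maugin, Wave Motion **34**, 1 (2001); arXiv:patt-sol/9902009.
4. A. Champneys and Yu.S. Kivshar, Phys. Rev. E **61**, 2551 (2000); arXiv:patt-sol/9911006.
5. M.M. Bogdan and O.V. Charkina, *Dynamics of bound soliton states in regularized dispersive equations*, arXiv:2008.04062.
6. J. Yang, B.A. Malomed, and D.J. Kaup, Phys. Rev. Lett. **83**, 1958 (1999).
7. D.E. Pelinovsky and J. Yang, Proc. R. Soc. Lond. A **458**, 1469 (2002).
8. Y. Tan, J. Yang, and D.E. Pelinovsky, Wave Motion **36**, 241 (2002); arXiv:nlin/0209022.
9. R.L. Pego and M.I. Weinstein, Commun. Math. Phys. **164**, 305 (1994).
10. Y. Martel and F. Merle, Arch. Ration. Mech. Anal. **157**, 219 (2001).
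11. M. Kowalczyk, Y. Martel, and C. Muñoz, J. Amer. Math. Soc. **30**, 769 (2017).
12. S. Cuccagna, D. Del Santo, and M. Maeda, *The virial–Kato method and the asymptotic stability of solitons of the generalized Benjamin, Bona and Mahony equation*, arXiv:2610.41549.
13. T. Duyckaerts and F. Merle, Geom. Funct. Anal. **18**, 1787 (2009).
14. D.W. McLaughlin and A.C. Scott, Phys. Rev. A **18**, 1652 (1978).
15. A. Vanderbauwhede, *Centre manifolds, normal forms and elementary bifurcations*, Dynamics Reported **2**, 89 (1989).
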